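\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\DUC}{\mathfrak{D}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Generalized Hyperbolicity and Stability:\\ a Finite-Time Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tikhomirov proved that a generalized-hyperbolic diffeomorphism of a
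Banach space, whose splitting may be discontinuous, is semiconjugate in
both directions to its small bounded Lipschitz perturbations. We give a
short, self-contained proof. The stable projections are averaged with a
partition of unity and inserted in a Green sum with finitely many terms.
One contraction then produces both semiconjugacies, as well as
topological stability. For Lipschitz data the same contraction produces
a conjugacy. This reproves the structural stability of the infinite
Morse--Smale product on $\ell^p(\Zz)$ and extends it to
generalized-hyperbolic maps of Hilbert spaces with Lipschitz derivative
and to their infinite products.
\end{abstract}

\section{Introduction}

By theorems of Robbin \cite{Robbin} and Robinson \cite{Robinson}, a
diffeomorphism of a closed manifold that satisfies Axiom~A and strong
transversality is structurally stable. Tikhomirov \cite{T1} proposed
generalized hyperbolicity as a substitute for these conditions in a
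Banach space $\Bb$. It asks for stable and unstable subspaces at every
point, with uniform estimates, but for no regularity in the point.

The main theorem of \cite{T2} says that if $f$ is generalized hyperbolic
and $g-f$ is small in the supremum norm and in the Lipschitz seminorm,
then
\[
 g\circ(\Id+h)=(\Id+h)\circ f,\qquad f\circ(\Id+k)=(\Id+k)\circ g
\]
for some small continuous $h,k$. The difficulty is to obtain continuous
maps from a discontinuous splitting. The proof in \cite{T2} solves the
linearized equation along orbits, makes continuous selections on finite
time intervals, takes Birkhoff averages, and runs two schemes of
successive corrections. To find $k$ it also builds a new splitting along
every orbit of $g$, using the shadowing, periodic shadowing and
robustness theorems of \cite{T1}.

We prove the same theorem without any of these steps
(Theorem~\ref{thm:main}). From the hypothesis we keep only two
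inequalities, for one large $N$ and the stable projections $P_z$:
\[
 \norm{Df^N(z)P_z}\leq\tfrac18,\qquad
 \norm{Df^{-N}(z)(I-P_z)}\leq\tfrac18 .
\]
They are convex in $P_z$, so a partition of unity makes $P_z$ continuous
at the cost of a larger constant. The resulting operators are no longer
projections, which does no harm. The inequalities also involve only
finitely many iterates, so they hold along the orbits of $g$ as well as
along those of $f$. A telescoping sum turns them into an approximate
right inverse of the linearized equation, and this is enough for the
contraction principle. The complete proof occupies
Sections~\ref{sec:cocycles} and~\ref{sec:semi}.

The second principal result of \cite{T2} is the structural stability of
an infinite product of one-dimensional Morse--Smale maps. In
Section~\ref{sec:product} we derive it from the same contraction, with
no analysis of the scalar dynamics. The factor may be any
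generalized-hyperbolic map of a Hilbert space that has a Lipschitz
derivative and fixes the origin (Theorem~\ref{thm:product}).

\subsection{Context and related directions}

\textbf{Classical stability.}
Solving the conjugacy equation by a contraction on continuous vector
fields is the method of Moser \cite{Moser}. Robbin \cite{Robbin} and
Robinson \cite{Robinson} used partitions of unity to build right inverses
of the linearized operator out of local stable and unstable bundles, and
Robbin obtained injectivity from a Lipschitz estimate that is uniform
along orbits. Section~\ref{sec:product} uses an estimate of that kind.
Working with continuous families of pseudotrajectories is familiar from
Anosov's shadowing theorem \cite[Section~18.1]{KH}.

\textbf{Linear dynamics.}
Messaoudi, Tofanin Neto, Saavedra and Tsokanos \cite{MTST} prove
stability of \emph{pseudo-hyperbolic} linear operators, for which the
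stable projection is replaced by an arbitrary bounded operator in an
infinite Green series. Dragi\v{c}evi\'c and Pituk \cite{DP} treat
sequences of linear operators and allow homogeneous maps in place of
projections. The two inequalities above are a finite-time version of
pseudo-hyperbolicity for nonlinear maps.

\textbf{Discontinuous splittings.}
The closest work is \cite{T2} and its sequel \cite{T3}. Remark~4.4 of
\cite{T2} observes that a partition of unity can replace Michael's
theorem in the selection step. The paper \cite{T3} concerns endomorphisms
of closed manifolds. It constructs solution operators on finite preimage
trees, glues them with a partition of unity, averages them to get an
approximate right inverse, and corrects this by a Neumann series. Thus
partitions of unity and approximate inverses have both been used in this
subject. The simplification here comes from applying the partition of
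unity to the projections themselves, after which the approximate inverse
is given by an explicit formula and needs no correction. The use of
covariance under composition to show that two semiconjugacies are
mutually inverse is taken from \cite[Section~6]{T2}; it also appears in
\cite{T3}.

\section{Setting and statements of the results}

\subsection{The class of maps}

We write $I$ for an identity operator, $\norm{\cdot}_\infty$ for the
supremum norm of a map, and $Df^{-n}$ for $D(f^{-n})$. As in \cite{T1,T2},
$\DUC(\Bb)$ consists of the $C^1$ diffeomorphisms $f$ of $\Bb$ such that
\begin{equation}\label{eq:class}
 \norm{Df(x)},\ \norm{Df(x)^{-1}}\leq R,\qquad
 \norm{Df(x)-Df(y)}\leq r(\abs{x-y}),\qquad x,y\in\Bb,
\end{equation}
for some $R\geq1$ and some nondecreasing function $r$ with $r(t)\to0$ as
$t\to0$. By the mean value inequality, $f$ and $f^{-1}$ are
$R$-Lipschitz, and
\begin{equation}\label{eq:taylor}
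 \abs{f(x+v)-f(x+v')-Df(x)(v-v')}\leq r(t)\abs{v-v'}
 \qquad\text{if }\abs v,\abs{v'}\leq t .
\end{equation}
A \emph{$\delta$-pseudotrajectory} is a sequence $(x_n)_{n\in\Zz}$ with
$\abs{x_{n+1}-f(x_n)}\leq\delta$ for all $n$.

\subsection{Generalized hyperbolicity}

\begin{defin}[\cite{T1,T2}]
A map $f\in\DUC(\Bb)$ is \emph{generalized hyperbolic} if there are
$C>0$, $\lambda\in(0,1)$ and projections $P_x$, $x\in\Bb$, with images
$E^s_x$ and kernels $E^u_x$, such that for all $x$ and all $n\geq1$:
\begin{enumerate}[label=\textup{(GH\arabic*)},leftmargin=16mm]
\item $\norm{P_x}\leq C$ and $\norm{I-P_x}\leq C$;
\item $Df(x)E^s_x\subseteq E^s_{f(x)}$ and
      $Df^{-1}(x)E^u_x\subseteq E^u_{f^{-1}(x)}$;
\item $\norm{Df^n(x)|_{E^s_x}}\leq C\lambda^n$ and
      $\norm{Df^{-n}(x)|_{E^u_x}}\leq C\lambda^n$.
\end{enumerate}
The dependence of $P_x$ on $x$ is arbitrary.
\end{defin}

If $N\geq1$ is so large that $C^2\lambda^N\leq1/8$, then (GH1) and (GH3)
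give
\begin{equation}\label{eq:F}\tag{F}
 \norm{Df^N(z)P_z}\leq\tfrac18,\qquad
 \norm{Df^{-N}(z)(I-P_z)}\leq\tfrac18,\qquad z\in\Bb .
\end{equation}
We say that $f\in\DUC(\Bb)$ \emph{satisfies} \eqref{eq:F} if these
inequalities hold for some $N\geq1$ and some bounded linear operators
$P_z$, which need not be projections. We never use (GH2).

\subsection{Bi-sided semiconjugacy}

The next two statements contain Theorems~2.3 and~2.5 of \cite{T2}.

\begin{thm}[Bi-sided semiconjugacy]\label{thm:main}
Let $f\in\DUC(\Bb)$ be generalized hyperbolic or, more generally, satisfy
\eqref{eq:F}. There are $M,d_0>0$ with the following property. If
$g=f+\Delta$, where $\norm\Delta_\infty\leq d$, $\Lip(\Delta)\leq d$ and
$d<d_0$, then $g$ is a bi-Lipschitz homeomorphism, and there are
continuous $h,k:\Bb\to\Bb$ with $\norm h_\infty,\norm k_\infty\leq Md$
such that $H=\Id+h$ and $K=\Id+k$ satisfy
\[
 g\circ H=H\circ f,\qquad f\circ K=K\circ g .
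\]
\end{thm}

\begin{thm}[Topological stability]\label{thm:top}
Let $f,M,d_0$ be as in Theorem~\ref{thm:main}. For every homeomorphism
$g$ of $\Bb$ with $\norm{g-f}_\infty\leq d<d_0$ there is a continuous
$k:\Bb\to\Bb$ with $\norm k_\infty\leq Md$ and
$f\circ(\Id+k)=(\Id+k)\circ g$.
\end{thm}

The proof gives $M=8NR^{2N}$, and $d_0$ depends only on $N,R,r$.

\subsection{Structural stability and infinite products}

\begin{thm}[Conjugacy for Lipschitz data]\label{thm:conj}
Let $f\in\DUC(\Bb)$ satisfy \eqref{eq:F}, and suppose that
$z\mapsto Df(z)$ and $z\mapsto P_z$ are $\Lambda$-Lipschitz in the
operator norm. Then the conclusion of Theorem~\ref{thm:main} holds with
$H\circ K=K\circ H=\Id$, for constants $M,d_0$ that depend only on
$N,R,\Lambda$.
\end{thm}

\begin{thm}[Hilbert spaces and products]\label{thm:product}
Let $\Hh$ be a real Hilbert space, and let $a\in\DUC(\Hh)$ be generalized
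hyperbolic with $Da$ Lipschitz. The conclusion of
Theorem~\ref{thm:main} holds with $H\circ K=K\circ H=\Id$, and with
$M,d_0$ depending only on $a$, in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Bb=\Hh$ and $f=a$;
\item $a(0)=0$, $\Bb=\ell^p(\Zz,\Hh)$ with $1\leq p\leq\infty$, and
      $f(x)_j=a(x_j)$ for $j\in\Zz$.
\end{enumerate}
\end{thm}

The scalar Morse--Smale map in \cite[Theorem~2.9]{T2} is assumed there to
fix $0$, to have $a'$, $1/a'$ and $a''$ bounded, and to satisfy the
estimates of generalized hyperbolicity. That theorem is therefore case
(ii) with $\Hh=\Rr$. The choice $\Hh=\Rr^2$ allows planar factors with
saddles, a test case proposed in \cite[Section~2.7]{T2}, provided they
meet the hypotheses above.

\subsection{Scheme of the proofs}

\noindent\textbf{1. Averaging the projections.}
Each $P_z$ satisfies \eqref{eq:F}, with $1/4$ in place of $1/8$, along
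all sufficiently accurate pseudotrajectories through points near $z$. A
partition of unity gives a continuous family with this property
(Lemma~\ref{lem:P}).

\medskip
\noindent\textbf{2. A finite Green operator.}
If $T$ is the operator induced by $Df$ on continuous fields, a sum $S$ of
$2N$ terms satisfies $\norm{I-(I-T)S}\leq1/2$ (Lemma~\ref{lem:S}).

\medskip
\noindent\textbf{3. One contraction.}
We look for the displacement in the form $Sw$. The equation for $w$ is
solved by a contraction (Lemma~\ref{lem:solve}), which gives
Theorems~\ref{thm:main} and~\ref{thm:top}.

\medskip
\noindent\textbf{4. Conjugacy.}
For Lipschitz data, the displacement is a $\frac12$-Lipschitz function of
the pseudotrajectory, so the correction can be inverted. In a Hilbert
space, least squares provide Lipschitz data.

\subsection{Future research}

We do not settle whether every generalized-hyperbolic map in $\DUC(\Bb)$
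is structurally stable, as conjectured in \cite{T1}. When $Df$ is
Lipschitz, Theorem~\ref{thm:conj} shows that it would suffice to choose
the operators in \eqref{eq:F} in a Lipschitz way. In infinite dimensions
the partition of unity used below gives no uniform Lipschitz bound.

\section{Cocycles}\label{sec:cocycles}

In this section and the next, $f\in\DUC(\Bb)$ satisfies \eqref{eq:F}.
The inverses of $Df^{\pm N}(z)$ have norm at most $R^N$, so \eqref{eq:F}
implies $\norm{P_z},\norm{I-P_z}\leq R^N$.

\subsection{Averaging the projections}

\begin{lem}\label{lem:P}
There are $\delta=\delta(N,R,r)>0$ and a norm-continuous family of
operators $P(x)$, $x\in\Bb$, with $\norm{P(x)},\norm{I-P(x)}\leq R^N$,
such that every $\delta$-pseudotrajectory satisfies
\begin{equation}\label{eq:P}
\begin{aligned}
 \norm{Df(x_{N-1})\cdots Df(x_0)\,P(x_0)}&\leq\tfrac14,\\
 \norm{Df(x_{-N})^{-1}\cdots Df(x_{-1})^{-1}(I-P(x_0))}&\leq\tfrac14 .
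\end{aligned}
\end{equation}
If $z\mapsto P_z$ is norm-continuous, one may take $P(z)=P_z$.
\end{lem}

\begin{proof}
Let $A^+$ and $A^-$ be the two products of derivatives in \eqref{eq:P},
and let $\abs{z-x_0}<\delta$. Since $f^{\pm1}$ are $R$-Lipschitz,
induction in both directions gives
$\abs{x_n-f^n(z)}\leq(\abs n+1)R^{\abs n}\delta$. By \eqref{eq:class},
$\norm{Df(x)^{-1}-Df(y)^{-1}}\leq R^2r(\abs{x-y})$. Changing one factor
at a time, we get
\[
 \norm{A^\pm-Df^{\pm N}(z)}\leq NR^{N+1}\,r\bigl((N+1)R^N\delta\bigr).
\]
Fix $\delta$ so that the right side is at most $R^{-N}/8$. Then
\eqref{eq:F} gives
\begin{equation}\label{eq:Pz}
 \norm{A^+P_z}\leq\tfrac14,\qquad \norm{A^-(I-P_z)}\leq\tfrac14
 \qquad\text{whenever }\abs{z-x_0}<\delta .
\end{equation}
The case $z=x_0$ proves the last assertion of the lemma.

Every open cover of a metric space has a subordinate locally finite
continuous partition of unity \cite[Section~5.1]{Engelking}. Take such a
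partition $(\varphi_i)$ on $\Bb$, with $\varphi_i$ vanishing outside an
open ball of radius $\delta$ centered at a point $z_i$, and set
\[
 P(x):=\sum_i\varphi_i(x)P_{z_i}.
\]
This family is continuous. Each $P(x_0)$ is a convex combination of
operators $P_z$ with $\abs{z-x_0}<\delta$, so it inherits \eqref{eq:Pz}
and the bounds $\norm{P_z},\norm{I-P_z}\leq R^N$.
\end{proof}

\subsection{A finite Green operator}

Let $\alpha$ be a homeomorphism of a topological space $Z$, and let $X$
be the Banach space of bounded continuous maps $Z\to\Bb$. For the
theorems we need only $Z=\Bb$ and $\alpha\in\{f,g\}$. For continuous
maps $\xi:Z\to\Bb$ and $F:\Bb\to\Bb$, not necessarily bounded, define
the error
\[
 E_F(\xi):=\xi-F\circ\xi\circ\alpha^{-1}.
\]
It vanishes exactly when $F\circ\xi=\xi\circ\alpha$. We call $\xi$
\emph{admissible} (over $\alpha$) if $\norm{E_f(\xi)}_\infty\leq\delta$.

For an admissible $\xi$, define operators $T=T_\xi$ and $\Pi=\Pi_\xi$ on
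$X$ by
\[
 Tv:=\bigl(Df(\xi)v\bigr)\circ\alpha^{-1},\qquad \Pi v:=P(\xi)v,
\]
where the products are pointwise. The operator $T$ has the inverse
$T^{-1}v=Df(\xi)^{-1}(v\circ\alpha)$. We have $\norm{T^{\pm1}}\leq R$ and
$\norm\Pi,\norm{I-\Pi}\leq R^N$. Put
\begin{equation}\label{eq:S}
 S=S_\xi:=\sum_{j=0}^{N-1}T^j\Pi-\sum_{j=1}^{N}T^{-j}(I-\Pi),
 \qquad L:=2NR^{2N}.
\end{equation}

\begin{lem}\label{lem:S}
For every admissible $\xi$, $\norm S\leq L$ and
$\norm{I-(I-T)S}\leq\frac12$.
\end{lem}

\begin{proof}
Each of the $2N$ terms of $S$ has norm at most $R^{2N}$. After
multiplication by $I-T$ both sums telescope:
\[
 (I-T)S=(I-T^N)\Pi-(T^{-N}-I)(I-\Pi)=I-T^N\Pi-T^{-N}(I-\Pi).
\]
For $\zeta\in Z$, the points $x_n=\xi(\alpha^n\zeta)$ form a
$\delta$-pseudotrajectory. The vectors $(T^N\Pi v)(\alpha^N\zeta)$ and
$(T^{-N}(I-\Pi)v)(\alpha^{-N}\zeta)$ are the images of $v(\zeta)$ under
the two operators in \eqref{eq:P}. Hence $T^N\Pi$ and $T^{-N}(I-\Pi)$
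have norm at most $1/4$.
\end{proof}

\section{Semiconjugacies}\label{sec:semi}

Set $M:=4L$ and choose $d_0\in(0,\delta]$ with
\begin{equation}\label{eq:d0}
 L\bigl(r(Md_0)+d_0\bigr)\leq\tfrac14 .
\end{equation}

\begin{lem}\label{lem:solve}
Let $d<d_0$, let $F:\Bb\to\Bb$ satisfy $\Lip(F-f)\leq d$, let $\xi$ be
admissible, and let $e\in X$ satisfy $\norm{E_F(\xi)-e}_\infty\leq d$.
Then
\[
 \Phi(w):=w-E_F(\xi+Sw)+e
\]
is a $\frac34$-contraction of the ball
$W=\{w\in X:\norm w_\infty\leq4d\}$ into itself. Consequently there is a
unique $w\in W$ with $E_F(\xi+Sw)=e$, and $\norm{Sw}_\infty\leq Md$.
\end{lem}

\begin{proof}
For $w,w'\in W$, the fields $u=Sw$ and $u'=Sw'$ have norm at most $Md$,
and
\[
 \Phi(w)-\Phi(w')=\bigl(I-(I-T)S\bigr)(w-w')
 +\bigl[F(\xi+u)-F(\xi+u')-Df(\xi)(u-u')\bigr]\circ\alpha^{-1}.
\]
By Lemma~\ref{lem:S}, \eqref{eq:taylor} and \eqref{eq:d0}, this has norm
at most
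\[
 \Bigl(\tfrac12+L\bigl(r(Md)+d\bigr)\Bigr)\norm{w-w'}_\infty
 \leq\tfrac34\norm{w-w'}_\infty .
\]
As $\norm{\Phi(0)}_\infty\leq d$, the continuous field $\Phi(w)$ has norm
at most $d+3d$. So $\Phi(W)\subseteq W$, and the contraction principle
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Take $Z=\Bb$, $\alpha=g$, $F=f$, $\xi=\Id$ and $e=0$. Then
$E_f(\Id)=(g-f)\circ g^{-1}$ has norm at most $d<\delta$, so
Lemma~\ref{lem:solve} applies. The field $k=Sw$ satisfies
$\norm k_\infty\leq Md$ and $E_f(\Id+k)=0$, that is,
$f\circ(\Id+k)=(\Id+k)\circ g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:d0}, $Rd\leq1/2$. The equation $g(x)=y$ says that $x$ is
fixed by the contraction $x\mapsto f^{-1}(y-\Delta(x))$, so $g$ is
bijective. It is Lipschitz, and so is its inverse, because
\[
 \abs{x-x'}\leq R\abs{f(x)-f(x')}
 \leq R\abs{g(x)-g(x')}+\tfrac12\abs{x-x'} .
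\]
Theorem~\ref{thm:top} now provides $k$.

To find $h$, take $Z=\Bb$, $\alpha=f$, $F=g$, $\xi=\Id$ and $e=0$. Here
$E_f(\Id)=0$, and $E_g(\Id)=-\Delta\circ f^{-1}$ has norm at most $d$.
Lemma~\ref{lem:solve} gives $h=Sw$ with $\norm h_\infty\leq Md$ and
$E_g(\Id+h)=0$, that is, $g\circ(\Id+h)=(\Id+h)\circ f$.
\end{proof}

\begin{remark}
Take $F=f$, $e=0$, and let $\alpha$ be the shift on $Z=\Zz$ or
$Z=\Zz/m\Zz$. Lemma~\ref{lem:solve} then becomes Lipschitz shadowing or
Lipschitz periodic shadowing, the theorems of \cite{T1} that serve as
input in \cite{T2}. Also, by Lemma~\ref{lem:S}, $S((I-T)S)^{-1}$ is a
bounded \emph{linear} right inverse of $I-T$, of norm at most $2L$.
\end{remark}

\section{Structural stability and infinite products}\label{sec:product}

\subsection{Conjugacy for Lipschitz data}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
We use the preceding constructions with $r(t)=\Lambda t$, $P(z)=P_z$,
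$Z=\Bb$ and $\alpha\in\{f,g\}$. The constants $L_1,L_2$ below, and the
further reductions of $d_0\leq1$, depend only on $N,R,\Lambda$.

\medskip
\noindent\textbf{Step 1: a correction that preserves the error.}
Let $\xi$ be admissible over $\alpha$. Since
$E_g(\xi)-E_f(\xi)=-\Delta\circ\xi\circ\alpha^{-1}$,
Lemma~\ref{lem:solve} applies with $F=g$ and $e=E_f(\xi)$. Its
contraction is
\begin{equation}\label{eq:Phi}
 \Phi_\xi(w)=w-S_\xi w+\bigl[g(\xi+S_\xi w)-f(\xi)\bigr]\circ\alpha^{-1}.
\end{equation}
Let $w_\xi\in W$ be the fixed point and put $U_\alpha(\xi):=S_\xi w_\xi$.
Then
\begin{equation}\label{eq:U}
 E_g\bigl(\xi+U_\alpha(\xi)\bigr)=E_f(\xi),\qquad
 \norm{U_\alpha(\xi)}_\infty\leq Md .
\end{equation}

\medskip
\noindent\textbf{Step 2: Lipschitz dependence.}
Let $\xi,\eta$ be admissible over $\alpha$, with
$\varepsilon:=\norm{\xi-\eta}_\infty<\infty$. The operators $T$, $T^{-1}$,
$\Pi$ associated with $\xi$ and with $\eta$ differ by at most
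$R^2\Lambda\varepsilon$. By \eqref{eq:S}, $S$ is a fixed polynomial in
these uniformly bounded operators, so
$\norm{S_\xi-S_\eta}\leq L_1\varepsilon$. In particular,
$\norm{S_\xi w-S_\eta w}_\infty\leq4L_1d\varepsilon$ for $w\in W$.

For $\abs v\leq Md$, the expression $g(x+v)-f(x)$ is
$(\Lambda M+1)d$-Lipschitz in $x$ and $(R+1)$-Lipschitz in $v$. Hence
\eqref{eq:Phi} gives
\[
 \norm{\Phi_\xi(w)-\Phi_\eta(w)}_\infty\leq L_2d\varepsilon
 \quad(w\in W),\qquad L_2:=\Lambda M+1+4L_1(R+2).
\]
Therefore
$\norm{w_\xi-w_\eta}_\infty\leq\frac34\norm{w_\xi-w_\eta}_\infty+L_2d\varepsilon$,
that is, $\norm{w_\xi-w_\eta}_\infty\leq4L_2d\varepsilon$. After reducing
$d_0$ we obtain
\begin{equation}\label{eq:ULip}
 \norm{U_\alpha(\xi)-U_\alpha(\eta)}_\infty
 \leq4(LL_2+L_1)d\varepsilon\leq\tfrac12\norm{\xi-\eta}_\infty .
\end{equation}

\medskip
\noindent\textbf{Step 3: covariance.}
Let $\alpha,\beta\in\{f,g\}$, and let $\psi:\Bb\to\Bb$ be continuous with
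$\psi\circ\beta=\alpha\circ\psi$. Then also
$\psi\circ\beta^{-1}=\alpha^{-1}\circ\psi$. If $\xi$ is admissible over
$\alpha$, the error of $\xi\circ\psi$ over $\beta$ is
$E_f(\xi)\circ\psi$, so $\xi\circ\psi$ is admissible over $\beta$. The
map $v\mapsto v\circ\psi$ sends $W$ into $W$. It intertwines
$T_\xi^{\pm1}$ and $\Pi_\xi$, and hence $S_\xi$ and $\Phi_\xi$, with the
corresponding maps for $\xi\circ\psi$ over $\beta$. Uniqueness of the
fixed point gives $w_{\xi\circ\psi}=w_\xi\circ\psi$, and so
\begin{equation}\label{eq:cov}
 U_\beta(\xi\circ\psi)=U_\alpha(\xi)\circ\psi .
\end{equation}

\medskip
\noindent\textbf{Step 4: the conjugacy and its inverse.}
Put $H:=\Id+U_f(\Id)$. By \eqref{eq:U} over $f$, we have
$\norm{H-\Id}_\infty\leq Md$ and $g\circ H=H\circ f$.

Reduce $d_0$ so that $d_0+(1+R)Md_0\leq\delta$. Then $\Id+k$ is
admissible over $g$ for every $k\in X$ with $\norm k_\infty\leq Md$. By
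\eqref{eq:U} and \eqref{eq:ULip}, the map $k\mapsto-U_g(\Id+k)$ is a
contraction of this ball into itself. Its fixed point gives $K=\Id+k$
with
\[
 K+U_g(K)=\Id .
\]
Now \eqref{eq:U} over $g$ reads $E_f(K)=E_g(\Id)=0$, so
$f\circ K=K\circ g$.

Applying \eqref{eq:cov} with $\psi=K$ and then with $\psi=H$, we find
\begin{gather*}
 H\circ K=K+U_f(\Id)\circ K=K+U_g(K)=\Id,\\
 K\circ H+U_f(K\circ H)=\bigl(K+U_g(K)\bigr)\circ H=H=\Id+U_f(\Id).
\end{gather*}
The second line and \eqref{eq:ULip} give
$\norm{K\circ H-\Id}_\infty\leq\frac12\norm{K\circ H-\Id}_\infty$. This
norm is finite, so $K\circ H=\Id$.
\end{proof}

\subsection{Hilbert spaces and products}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
In both cases we check the hypotheses of Theorem~\ref{thm:conj}.

(i) Let $R,C,\lambda$ and $P_t$, $t\in\Hh$, be the constants and
projections of $a$. Choose $N\geq1$ with $C^2\lambda^N\leq1/16$ and set
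\[
 A:=Da^N(t),\qquad B:=Da^{-N}(t),\qquad
 \pi_t:=(A^*A+B^*B)^{-1}B^*B .
\]
The operators $A$ and $B$ are bounded Lipschitz functions of $t$, by the
chain rule and the hypothesis on $Da$. Since
$A^*A+B^*B\geq R^{-2N}I$, the map $t\mapsto\pi_t$ is well defined and
Lipschitz.

For $v\in\Hh$, the vector $y=\pi_tv$ solves $A^*Ay=B^*B(v-y)$, so it
minimizes the convex quadratic function $\abs{Ay}^2+\abs{B(v-y)}^2$.
Comparison with $y=P_tv$ gives
\[
 \abs{A\pi_tv}^2+\abs{B(I-\pi_t)v}^2
 \leq2(C^2\lambda^N)^2\abs v^2\leq\tfrac1{64}\abs v^2 .
\]
Thus $a$ satisfies \eqref{eq:F} with the Lipschitz family $\pi_t$.

(ii) The maps $a^{\pm1}$ are Lipschitz and fix $0$, so they act
coordinatewise on $\ell^p(\Zz,\Hh)$. Their derivatives are Lipschitz, so
their Taylor remainders are uniformly quadratic. Since
$\abs{v_j}^2\leq\abs v\abs{v_j}$ for $v\in\Bb$, it follows that
$f^{\pm1}$ are differentiable, with block-diagonal derivatives. Let
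$\pi(x)$ be the block-diagonal operator with blocks $\pi_{x_j}$. For
every $p$, the norm of a block-diagonal operator is the supremum of the
norms of its blocks, and $\abs{x_j-y_j}\leq\abs{x-y}$. Hence
$f\in\DUC(\Bb)$ satisfies \eqref{eq:F} with the operators $\pi(x)$, and
the constants $N,R,\Lambda$ are those of case (i).
\end{proof}

\end{document}
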